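\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf Sums of squares for periodic waves \\ of the reduced Ostrovsky equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic waves of the reduced Ostrovsky equations with quadratic and cubic nonlinearities
are critical points of a one-parameter family of conserved functionals. Johnson and Pelinovsky
showed by Floquet--Bloch perturbation theory that, for small amplitudes and for an interval
of the parameter, the second variation is coercive on subharmonic perturbations, up to translations.
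We give an elementary proof of this result. The second variation is written as a sum of squares
at one interior point and at both ends of the interval, and linear interpolation covers the other points.
The same identities determine the optimal interval in closed form and extend the result to smooth
waves of every amplitude.
\end{abstract}

\section{Introduction}

Long waves in a rotating fluid are modelled, in the absence of high-frequency dispersion,
by the reduced Ostrovsky equation
\begin{equation}
\label{RO}
(u_t + u u_x)_x = u
\end{equation}
and by its modified version
\begin{equation}
\label{mRO}
\left( u_t + \tfrac12 u^2 u_x \right)_x = u,
\end{equation}
see \cite{GOSS,Ostrov}. Both equations are integrable and have families of smooth periodic
travelling waves \cite{GHJ,JG}. These waves are spectrally stable under perturbations
of the same period \cite{GeyerP,HSS}. For subharmonic perturbations, whose period is $N$ times that of the wave,
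the energy and the momentum do not provide a Lyapunov functional.

A known remedy is to bring in a further conserved quantity. It was used for multi-solitons by
Maddocks and Sachs \cite{MS}, and for periodic waves by Deconinck and coauthors \cite{BDN,ND},
who evaluate the second variation on the eigenfunctions of the linearized flow. A recent
application to the Benjamin--Ono equation is given in \cite{CGP}. For the defocusing nonlinear
Schr\"odinger equation, Gallay and Pelinovsky \cite{GalP} avoided these eigenfunctions.
They wrote one block of the second variation as a sum of squares and treated the other block
by continuation from small amplitudes.

For (\ref{RO}) and (\ref{mRO}), Johnson and Pelinovsky \cite{JP} combined the energy,
the momentum and a Casimir-type integral into a functional $\Lambda_{c,\gamma}$, where $\gamma$ is
the wave speed and $c$ is a free parameter. Their main results \cite[Theorems 2.13 and 3.8]{JP}
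state that $\delta^2 \Lambda_{c,\gamma}$ is coercive, up to translations, when the amplitude $a$
is small and $c \in (c_-,c_+)$, with $c_\pm$ known up to $\mathcal{O}(a^2)$.
The proof follows two Floquet--Bloch bands out of a double eigenvalue, by an expansion in the
Bloch parameter that is singular as $a \to 0$. Larger amplitudes are treated numerically, and
exact expressions for $c_\pm$ are left open \cite[Remark 2.14]{JP}. We know of no other proof.

Here we prove both theorems by integration by parts. Since $\delta^2 \Lambda_{c,\gamma}$ is affine in $c$,
it is enough to show that it is coercive at one point $c_0$ and nonnegative at $c_\pm$.
We do so by writing it as a sum of squares at these three points. No spectral theory is needed, and the only
functional inequality of substance is that of Wirtinger. The functional is taken from \cite{JP}, but no lemma of that
paper is used. The use of sums of squares in this kind of problem goes back to \cite{GalP}, and our way of completing
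squares is modelled on the classical transformation of Jacobi and Picone \cite[Chapter XI]{Hartman}.
The new ingredients are the four identities (\ref{mid}), (\ref{end}), (\ref{mid-mod}) and (\ref{end-mod}).

Sections 2 and 3 introduce the waves and the functionals and state the results for (\ref{RO}) and (\ref{mRO}),
respectively. Section 4 contains the whole proof of the two theorems of \cite{JP}.
Section 5 is a supplement: it removes the one use of small amplitude and shows that the interval is optimal.
Section 6 comments on the short-pulse equation and on the scope of the results.

\medskip
\noindent{\bf Notation.} For an integer $N \geq 1$, $H^k_{\rm per,zero}$ is the Sobolev space of real
$2\pi N$-periodic functions of zero mean. Integrals are taken over $[0,2\pi N]$, and
$\|\cdot\|$ and $\langle \cdot,\cdot \rangle$ refer to $L^2$ on this interval. A perturbation is denoted by $v$,
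and its zero-mean antiderivative by $w = \partial_z^{-1} v$. The symbol $\lesssim$ hides a constant
that depends only on the wave.

\section{Main result for the reduced Ostrovsky equation (\ref{RO})}

\subsection{Travelling waves}

Let $u = U(z)$ with $z = x - \gamma t$, and normalize the period by scaling. By a {\em periodic wave}
of (\ref{RO}) we mean a nonconstant, smooth, $2\pi$-periodic solution of
\begin{equation}
\label{ode}
(p U')' + U = 0, \qquad p := \gamma - U > 0.
\end{equation}
Such waves exist for $\gamma \in (1,\pi^2/9)$ \cite{GHJ}. We set $Y := pU'$, so that $Y' = -U$,
and introduce the constants
\begin{equation}
\label{invariant}
I := \tfrac12 Y^2 + \tfrac12 \gamma U^2 - \tfrac13 U^3, \qquad D := \gamma^3 - 6I.
\end{equation}

\begin{lemma}
\label{lem-wave}
Every periodic wave of (\ref{RO}) satisfies
\begin{equation}
\label{wave-id}
3Y^2 + D = p^2(\gamma + 2U), \qquad p^3 U'' = Y^2 - p^2 U = \tfrac13 (p^3 - D).
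\end{equation}
Moreover, $D > 0$, $-\gamma/2 < U < \gamma$, and $U^4 < 6\gamma I$.
\end{lemma}

\begin{proof}
The first identity is a rearrangement of (\ref{invariant}). The others follow from it and from
$pU'' = (U')^2 - U$. Since $U = -Y'$ has zero mean, at its maximum we have $0 < U < \gamma$ and $Y = 0$.
The first identity then gives $D > 0$, and hence $\gamma + 2U > 0$ everywhere. Finally,
$6I \geq (3\gamma - 2U)U^2 \geq \gamma U^2$, so that $\max U^4 < \gamma^2 \max U^2 \leq 6\gamma I$.
\end{proof}

\begin{remark}
\label{rem-Stokes}
The waves of small amplitude $a > 0$ are even and satisfy
\begin{equation}
\label{Stokes}
U = a \cos z + \mathcal{O}_{C^2}(a^2), \qquad \gamma = 1 + \mathcal{O}(a^2), \qquad
I = \tfrac12 a^2 + \mathcal{O}(a^3).
\end{equation}
Indeed, for $\gamma = 1$ the origin is a centre of (\ref{ode}), and the orbit through $(U,U') = (a,0)$ is
$a\cos z + \mathcal{O}(a^2)$, with period $2\pi + \mathcal{O}(a)$. The scaling
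$(U,\gamma) \mapsto (\ell^2 U(\cdot/\ell),\ell^2\gamma)$ restores the period $2\pi$. Testing
$\gamma U'' + U = \frac12 (U^2)''$ against $\cos z$ then gives $(\gamma - 1)a = \mathcal{O}(a^3)$,
and $I$ is found at $z = 0$. In \cite{JP}, $a$ is the first Fourier coefficient of $U$.
The two conventions differ by $\mathcal{O}(a^2)$, which affects none of our formulas.
\end{remark}

\subsection{Conserved quantities and their second variations}

Equation (\ref{RO}) conserves the momentum, the energy and a Casimir-type integral \cite{BS,GHJ}:
$$
Q = \int u^2 dz, \qquad E = \int \left[ (\partial_z^{-1} u)^2 + \tfrac13 u^3 \right] dz, \qquad
\mathcal{C} = \int (1 - 3u_{zz})^{1/3} dz.
$$
The functional of \cite{JP} is
\begin{equation}
\label{Lambda}
\Lambda_{c,\gamma} := S_\gamma - c R_\Gamma, \qquad S_\gamma := E - \gamma Q, \qquad
R_\Gamma := \mathcal{C} - \Gamma Q,
\end{equation}
with $\Gamma = -D^{-2/3}$. Since $\partial_z^{-1} U = -Y$ and $1 - 3U'' = D/p^3$, the first variations of
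$S_\gamma$ and $R_\Gamma$ at $U$ are $\int (p^2 v - 2Yw)\,dz$ and $D^{-2/3} \int (2Uv - p^2 v'')\,dz$.
Both vanish because $(p^2)' = -2Y$. The quadratic part of $\Lambda_{c,\gamma}(U+v)$ is
\begin{equation}
\label{second}
\delta^2 \Lambda_{c,\gamma} = A + c D^{-5/3} B,
\end{equation}
where
$$
A := \int \left[ w^2 - p v^2 \right] dz, \qquad B := \int \left[ p^5 (v'')^2 - D v^2 \right] dz.
$$

\subsection{Positivity of the second variation}

\begin{theorem}
\label{thm-RO}
Let $U$ be a periodic wave of (\ref{RO}), and let
\begin{equation}
\label{cpm}
c_\pm := \tfrac12 D^{2/3} \left( \gamma \pm \sqrt{6I/\gamma} \right).
\end{equation}
There is $C > 0$, depending only on the wave, such that
\begin{equation}
\label{main}
\delta^2 \Lambda_{c,\gamma} \geq C N^{-2} \min\{c - c_-,\, c_+ - c\} \, \| v \|_{H^2_{\rm per}}^2
\end{equation}
for all $N \geq 1$, all $c \in [c_-,c_+]$, and all $v \in H^2_{\rm per,zero}$ with $\langle U', v \rangle = 0$.
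For the waves (\ref{Stokes}), we have $c_\pm = \frac12 \pm \frac{\sqrt3}{2} a + \mathcal{O}(a^2)$.
\end{theorem}

\begin{remark}
\label{rem-constant}
This contains \cite[Theorem 2.13]{JP}, which asserts $\delta^2\Lambda_{c,\gamma} \geq C \|v\|^2_{H^2_{\rm per}}$
for small $a$ on an interval whose endpoints have the above expansion. A constant independent of $c$ is obtained by
moving both endpoints inwards by $a^2$, which preserves the expansion. The dependence of the constant on the wave and on $N$
is not displayed in \cite{JP}, but it cannot be avoided. For $v = \cos z$, both $A$ and $B$ tend to zero
with $a$. For the dependence on $N$, see Remark \ref{rem-N}.
\end{remark}

\section{Main result for the modified reduced Ostrovsky equation (\ref{mRO})}

We use the same letters for the corresponding objects.

\subsection{Travelling waves}

A {\em periodic wave} of (\ref{mRO}) is a nonconstant, smooth, $2\pi$-periodic solution of
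\begin{equation}
\label{ode-mod}
(pU')' + U = 0, \qquad p := \gamma - \tfrac12 U^2 > 0.
\end{equation}
Such waves exist for $\gamma \in (1,\pi^2/8)$ \cite{JG}. With $Y := pU'$, the constants are now
\begin{equation}
\label{invariant-mod}
I := \tfrac12 Y^2 + \tfrac12 \gamma U^2 - \tfrac18 U^4, \qquad D := \gamma^2 - 2I = p^2 - Y^2.
\end{equation}
Evaluation at a maximum of $U$ shows that $D > 0$. Since $U$ and $Y$ have no common zero,
\begin{equation}
\label{bound-mod}
2I = Y^2 + pU^2 + \tfrac14 U^4 > \tfrac14 U^4.
\end{equation}
Small waves again satisfy (\ref{Stokes}). The argument of Remark \ref{rem-Stokes} applies with
the scaling $(\ell U(\cdot/\ell),\ell^2\gamma)$ and the equation $\gamma U'' + U = \frac16 (U^3)''$.

\subsection{Conserved quantities and their second variations}

The functional $\Lambda_{c,\gamma}$ is given by (\ref{Lambda}) with $\Gamma = -\frac12 D^{-1/2}$
and with the conserved quantities \cite{Br,JG}
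$$
E = \int \left[ (\partial_z^{-1} u)^2 + \tfrac1{12} u^4 \right] dz, \qquad
\mathcal{C} = \int (1 - u_z^2)^{1/2} dz.
$$
Here $1 - (U')^2 = D/p^2$. The first variations of $S_\gamma$ and $R_\Gamma$ are
$\int [(\frac13 U^3 - 2\gamma U) v - 2Yw]\,dz$ and $D^{-1/2}\int (Uv - Yv')\,dz$, and both vanish after an integration
by parts. The second variation is
\begin{equation}
\label{second-mod}
\delta^2 \Lambda_{c,\gamma} = A + \tfrac12 c D^{-3/2} B,
\end{equation}
where
$$
A := \int \left[ w^2 - p v^2 \right] dz, \qquad B := \int \left[ p^3 (v')^2 - D v^2 \right] dz.
$$

\subsection{Positivity of the second variation}

\begin{theorem}
\label{thm-mRO}
Let $U$ be a periodic wave of (\ref{mRO}), and let
\begin{equation}
\label{cpm-mod}
c_\pm := 2 D^{1/2} \left( \gamma \pm \sqrt{2I} \right).
\end{equation}
There is $C > 0$, depending only on the wave, such that
\begin{equation}
\label{main-mod}
\delta^2 \Lambda_{c,\gamma} \geq C N^{-2} \min\{c - c_-,\, c_+ - c\} \, \| v \|_{H^1_{\rm per}}^2
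\end{equation}
for all $N \geq 1$, all $c \in [c_-,c_+]$, and all $v \in H^1_{\rm per,zero}$ with $\langle U', v \rangle = 0$.
For the waves (\ref{Stokes}), we have $c_\pm = 2 \pm 2a + \mathcal{O}(a^2)$.
\end{theorem}

As in Remark \ref{rem-constant}, this contains \cite[Theorem 3.8]{JP}.

\section{The second variation as a sum of squares}

The expansions of $c_\pm$ follow by substituting (\ref{Stokes}) into (\ref{cpm}) and (\ref{cpm-mod}).
It remains to prove (\ref{main}) and (\ref{main-mod}).

\subsection{General method}

Set $k = 2$ and $r = \frac13 U$ for (\ref{RO}), and set $k = 1$ and $r = \frac14 U^2$ for (\ref{mRO}). In both cases,
\begin{equation}
\label{common}
2I = Y^2 + (p + r)U^2, \qquad [(p+r)U]' = (p - r)U', \qquad (UY)' = YU' - U^2.
\end{equation}
The squares that we seek must vanish on the translation mode $v = U'$, that is, on $w = U$. Two
expressions with this property are the left side of the wave equation and the Wronskian:
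$$
f := (pw')' + w, \qquad W := p\,(Uw' - U'w).
$$
We also use $Z := pYw' + (p+r)Uw$. From $(pw')' = f - w$ and (\ref{common}), we obtain
\begin{gather}
\label{WZ}
W' = Uf, \qquad Z' = Yf + \frac{r}{p} W, \\
\label{inverse}
2I w = UZ - YW, \qquad 2I v = U'Z + \frac{p + r}{p}\, UW.
\end{gather}
These relations reduce the theorems to statements about three values of $c$.

\begin{proposition}
\label{prop-three}
Let $0 < c_- < c_0 < c_+$. Assume that, for all $N$ and all $v \in H^k_{\rm per,zero}$,
$$
\|f\|^2 + \|W\|^2 \lesssim \delta^2 \Lambda_{c_0,\gamma} \qquad \mbox{and} \qquad
\delta^2 \Lambda_{c_\pm,\gamma} \geq 0.
$$
Then (\ref{main}), respectively (\ref{main-mod}), holds for $c \in [c_-,c_+]$ and $\langle U',v \rangle = 0$.
\end{proposition}

\begin{proof}
Let $\bar Z$ be the mean of $Z$. By orthogonality, (\ref{inverse}), Wirtinger's inequality
$\|Z - \bar Z\| \leq N \|Z'\|$, and (\ref{WZ}),
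$$
2I \|v\| \leq \| 2Iv - \bar Z U' \| \lesssim \|Z - \bar Z\| + \|W\| \lesssim N \left( \|f\| + \|W\| \right).
$$
The definitions of $A$ and $B$ give $\|v^{(k)}\|^2 \lesssim \delta^2\Lambda_{c_0,\gamma} + \|v\|^2$.
Hence $\|v\|^2_{H^k_{\rm per}} \lesssim N^2 \delta^2 \Lambda_{c_0,\gamma}$. Now write $c$ as a convex combination
of $c_0$ and one endpoint. The weight of $c_0$ is at least $\min\{c - c_-, c_+ - c\}/(c_+ - c_-)$, and the
claim follows because $\delta^2\Lambda_{c,\gamma}$ is affine in $c$.
\end{proof}

The identity at $c_0$ will come from two formulas, each obtained by expanding the square and integrating
the mixed terms by parts. The first is
\begin{equation}
\label{W-square}
\int \frac{W^2}{p}\, dz = \int \left[ pU^2 v^2 + (2YU' - U^2) w^2 \right] dz.
\end{equation}
The second holds for smooth periodic $\alpha$, $\beta$, $m$ and for $y \in H^2_{\rm per}$:
\begin{multline}
\label{square}
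\int \alpha \left[ (\beta y')' + m y \right]^2 dz
= \int \Big\{ \alpha\beta^2 (y'')^2 - \beta \left[ (\alpha\beta')' + 2\alpha m \right] (y')^2 \\
+ \left[ \alpha m^2 + (\beta (\alpha m)')' \right] y^2 \Big\}\, dz.
\end{multline}

To reach $c_\pm$, we subtract from $f$ a multiple of $W$. Let $\sigma$ be a constant such that
$\phi := \sigma + \frac12 U^2$ has no zeros, and set
$$
\eta := \frac{W}{\phi}, \qquad h := f - U'\eta, \qquad \theta := 2\eta f - U'\eta^2, \qquad
\omega := \frac{W^2}{\phi}.
$$
Since $W' = Uf$ and $\phi' = UU'$, we have
\begin{equation}
\label{h-rel}
f^2 = h^2 + U'\theta, \qquad \phi\eta' = Uh, \qquad \omega' = U\theta.
\end{equation}
The next lemma shows that the correction $\theta$ produces a multiple of $A$, and therefore a shift of $c$.

\begin{lemma}
\label{lem-shift}
We have
$$
\sigma \int Y\theta \, dz = -2I A - \int (I + \sigma r)\, \frac{\omega}{p} \, dz.
$$
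\end{lemma}

\begin{proof}
By (\ref{WZ}), (\ref{inverse}) and (\ref{h-rel}),
$$
(WZ)' = 2I wf + 2YWf + \frac{r\phi}{p}\,\omega, \qquad
2Wf = \phi\theta + U'\omega = \sigma\theta + \tfrac12 U\omega' + U'\omega.
$$
Insert the second relation into the first and integrate, noting that $\int wf\,dz = A$.
After the term with $\omega'$ is integrated by parts, the coefficient of $\omega$ is
$$
YU' - \tfrac12 (UY)' + \frac{r\phi}{p} = \frac{Y^2 + (p+r)U^2 + 2\sigma r}{2p} = \frac{I + \sigma r}{p},
$$
by (\ref{common}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-RO}}

For $c = D^{5/3}/\nu$, formula (\ref{second}) reads $\nu\,\delta^2\Lambda_{c,\gamma} = B + \nu A$.
The numbers $\nu = 2\gamma^2 \mp 2\sqrt{6\gamma I}$ have product $4\gamma D$. They are therefore positive, and they
correspond to $c = c_\pm$. We let $c_0$ correspond to $\nu = 2\gamma^2$.

\medskip
\noindent{\em Step 1: the point $c_0$.} We claim that
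\begin{equation}
\label{mid}
B + 2\gamma^2 A = \int \left[ p^3 (f')^2 + 2(\gamma^2 - U^2) f^2 + \frac{2W^2}{p} \right] dz.
\end{equation}
We have $pf' = (p^2 v')' + mv$, where $m = p(1 - U'') = \gamma - (U')^2$. Apply (\ref{square}) with
$\alpha = p$, $\beta = p^2$ and $y = v$. By (\ref{wave-id}),
\begin{gather*}
(\alpha\beta')' = -2(pY)' = 2p\left[ (U')^2 + U \right], \\
\beta(\alpha m)' = -p^3(1 + U'')U' = -\tfrac13 (4p^3 - D)U', \\
\alpha m^2 + (\beta(\alpha m)')' = p^3(1 - U'')^2 + 4Y^2 - p^3(1 + U'')U'' = 4Y^2 + D.
\end{gather*}
Thus
\begin{equation}
\label{first-square}
\int p^3 (f')^2 dz = \int \left[ p^5 (v'')^2 - 2p^3(\gamma + U)(v')^2 + (4Y^2 + D)v^2 \right] dz.
\end{equation}
Next apply (\ref{square}) with $\alpha = \gamma^2 - U^2$, $\beta = p$, $m = 1$ and $y = w$.
Here $\alpha\beta' = -(\gamma + U)Y$ and $\beta\alpha' = -2UY$, so that
\begin{multline}
\label{second-square}
\int (\gamma^2 - U^2) f^2 dz = \int \Big\{ p^3(\gamma + U)(v')^2
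+ \left[ Y^2 - p(\gamma + U)(2\gamma - U) \right] v^2 \\
+ (\gamma^2 + U^2 - 2YU') w^2 \Big\}\, dz.
\end{multline}
Add twice (\ref{second-square}) and twice (\ref{W-square}) to (\ref{first-square}). The terms with $(v')^2$ cancel, and
the coefficient of $w^2$ is $2\gamma^2$. By (\ref{wave-id}), the coefficient of $v^2$ is
$$
6Y^2 + D - 2p^2(\gamma + 2U) - 2\gamma^2 p = -D - 2\gamma^2 p.
$$
This proves (\ref{mid}). As $|U| < \gamma$, the first assumption of Proposition \ref{prop-three} holds.

\medskip
\noindent{\em Step 2: the points $c_\pm$.} Let $\sigma$ be either root of $2\sigma^2 = 3\gamma I$.
Then $\phi$ has no zeros, because $U^4 < 6\gamma I = 4\sigma^2$. Set $g := \phi h = \phi f - U'W$.
By (\ref{WZ}) and (\ref{h-rel}),
$$
\frac{g'}{\phi} = f' - U''\eta, \qquad \theta' = 2\eta f' - U''\eta^2 + \frac{2Uh^2}{\phi},
$$
and hence
$$
(f')^2 = \frac{(g')^2}{\phi^2} + U'' \left( \theta' - \frac{2Uh^2}{\phi} \right).
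$$
Substitute this and $f^2 = h^2 + U'\theta$ into (\ref{mid}), and integrate the term with $\theta'$ by parts, using
$(p^3U'')' = -pY$. The result is
$$
B + 2\gamma^2 A = J + \int \left[ (3\gamma + U) Y\theta + 2\phi\,\frac{\omega}{p} \right] dz,
$$
where
\begin{equation}
\label{J}
J := \int \frac{p^3 (g')^2 + 2V g^2}{\phi^2}\, dz, \qquad V := \gamma^2 - U^2 - \frac{p^3 U U''}{\phi}.
\end{equation}
Lemma \ref{lem-shift} and (\ref{h-rel}) give
$$
3\gamma \int Y\theta\,dz = -4\sigma A - \int (2\sigma + \gamma U)\frac{\omega}{p}\,dz, \qquad
\int UY\theta\,dz = \int Y\omega'\,dz = \int U\omega\,dz.
$$
The total coefficient of $\omega/p$ is $-2\sigma - \gamma U + pU + 2\phi = 0$. Therefore
\begin{equation}
\label{end}
B + (2\gamma^2 + 4\sigma) A = J, \qquad 4\sigma = \pm 2\sqrt{6\gamma I}.
\end{equation}

For the waves (\ref{Stokes}), we have $UU'' = \mathcal{O}(a^2)$ and $|\phi| = \frac{\sqrt3}{2}a + \mathcal{O}(a^2)$.
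Thus $V = 1 + \mathcal{O}(a) > 0$ and $J \geq 0$, so that Proposition \ref{prop-three} applies. This completes the proof for
small amplitudes, which is the case stated in \cite{JP}. For the other waves, the inequality $J \geq 0$ is
Lemma \ref{lem-large} below. \qed

\subsection{Proof of Theorem \ref{thm-mRO}}

For $c = 2D^{3/2}/\nu$, formula (\ref{second-mod}) reads $\nu\,\delta^2\Lambda_{c,\gamma} = B + \nu A$.
The numbers $\nu = \gamma \mp \sqrt{2I}$ have product $D$. They are therefore positive, and they correspond to $c = c_\pm$.
We let $c_0$ correspond to $\nu = \gamma$.

Apply (\ref{square}) with $\alpha = \beta = p$, $m = 1$ and $y = w$. Since $pp' = -UY$,
$$
\int p f^2 dz = \int \left[ p^3 (v')^2 + (Y^2 - pU^2 - 2p^2) v^2 + (p + U^2 - YU') w^2 \right] dz.
$$
Adding one half of (\ref{W-square}) and using $p^2 - Y^2 = D$ and $p + \frac12 U^2 = \gamma$, we find
\begin{equation}
\label{mid-mod}
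B + \gamma A = \int \left[ p f^2 + \frac{W^2}{2p} \right] dz.
\end{equation}

Now let $\sigma = \pm\sqrt{2I}$. By (\ref{bound-mod}), $\phi$ has no zeros. Since $I + \sigma r = \frac12\sigma\phi$,
Lemma \ref{lem-shift} gives
$$
\int p (f^2 - h^2)\,dz = \int Y\theta\,dz = -\sigma A - \int \frac{W^2}{2p}\,dz.
$$
Together with (\ref{mid-mod}), this yields
\begin{equation}
\label{end-mod}
B + (\gamma + \sigma) A = \int p h^2\, dz, \qquad \sigma = \pm\sqrt{2I}.
\end{equation}
By (\ref{mid-mod}) and (\ref{end-mod}), Proposition \ref{prop-three} applies to every periodic wave. \qed

\section{Periodic waves of large amplitudes}

Smallness was used only to obtain $J \geq 0$ from the sign of $V$. For large waves $V$ may change sign, and
we complete one more square.

\begin{lemma}
\label{lem-large}
For every periodic wave of (\ref{RO}) and both roots of $2\sigma^2 = 3\gamma I$, the form $J$ in (\ref{J}) is nonnegative.
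\end{lemma}

\begin{proof}
For any smooth periodic $\psi$ without zeros, an integration by parts gives Jacobi's identity
$$
J = \int \frac{1}{\phi^2} \left[ p^3 \Big( g' - \frac{\psi'}{\psi} g \Big)^2 + \frac{\mathcal{L}\psi}{\psi}\, g^2 \right] dz,
$$
where
\begin{align*}
\mathcal{L}\psi &:= -\phi^2 (\phi^{-2} p^3 \psi')' + 2V\psi \\
&\phantom{:}= -(p^3\psi')' + 2(\gamma^2 - U^2)\psi + \frac{2p^3U}{\phi} (U'\psi' - U''\psi).
\end{align*}
It suffices to find $\psi$ such that $\psi\,\mathcal{L}\psi > 0$.

If $\sigma > 0$, take $\psi = 1/p$. Then $p^3\psi' = Y$, and $\mathcal{L}\psi = 2\gamma + 3U + 2pU^2/\phi$
is positive because $U > -\gamma/2$.

If $\sigma < 0$, write $2\sigma = -s\gamma^2$, where $0 < s < 1$ because $D > 0$. Take $\psi = \phi + YU'$.
Then $\psi' = YU''$ and $U'\psi' - U''\psi = -\phi U''$. Using (\ref{wave-id}) and then
$3\gamma Y^2 = 4\sigma^2 - 3\gamma^2U^2 + 2\gamma U^3$, we obtain
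$$
\mathcal{L}\psi = 3\gamma Y^2 + p^2U^2 + 2(\gamma^2 - U^2)\phi = (\gamma^2 + 2\sigma)(2\sigma - U^2) < 0.
$$
The first of these two expressions also gives
$$
3\gamma p\,\psi = \mathcal{L}\psi + p\left[ (\gamma - 2U)\phi - pU^2 \right]
= \mathcal{L}\psi - \tfrac12 \gamma p \left[ s p^2 + (1-s)U^2 \right] < 0.
$$
Hence $\psi < 0$, as required.
\end{proof}

The next result shows that (\ref{cpm}) and (\ref{cpm-mod}) are the exact boundaries of the regions of positivity,
which were approximated numerically in \cite[Section 5]{JP}.

\begin{proposition}
For either equation, any periodic wave, and any $c \notin [c_-,c_+]$, the form $\delta^2\Lambda_{c,\gamma}$
takes negative values when $N$ is large.
\end{proposition}

\begin{proof}
Let $c_*$ be the endpoint lying between $c_0$ and $c$, and take the corresponding $\sigma$. The relation $h = 0$ is a regular
second-order linear equation for $w$ with $2\pi$-periodic coefficients. By (\ref{h-rel}), $\eta$ is constant on each solution.
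If $\eta = 0$, then $W = f = 0$, and $w$ is a multiple of $U$ by (\ref{WZ}) and (\ref{inverse}). Hence there is a solution $w_1$
with $\eta = 1$, and $w_1(\cdot + 2\pi) - w_1$ is a multiple of $U$. Thus $w_1 = \mu zU + w_2$, with $\mu$ constant and
$w_2$ of period $2\pi$.

For $N \geq 2$, set $\chi = N\sin(z/N)$ and $w = \mu\chi U + \chi' w_2$. This function is $2\pi N$-periodic with zero mean.
Replacing $\chi$ by its tangent line at a point $z_0$ turns $w$ into $\chi'(z_0) w_1$ plus a multiple of $U$, and changes the derivatives
of $w$ of order at most three at $z_0$ by $\mathcal{O}(1/N)$. Therefore $h$, $h'$ and $W - \chi'\phi$ are uniformly $\mathcal{O}(1/N)$.
The identities of Section 4 give $\delta^2\Lambda_{c_*,\gamma} \lesssim 1/N$ and
$\delta^2\Lambda_{c_0,\gamma} \gtrsim N$ for large $N$. Being affine in $c$, the second variation is then negative at $c$ for large $N$.
\end{proof}

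\begin{remark}
\label{rem-N}
The factor $N^{-2}$ is optimal as well. For $N \geq 2$ and $w = U\cos(z/N)$, we have $\langle U',v \rangle = 0$ and
$\|v\|^2 \gtrsim N$, whereas $f$, $f'$ and $W$ are $\mathcal{O}(1/N)$. Hence
$\delta^2\Lambda_{c,\gamma} \lesssim N^{-2}\|v\|^2$ for $c \in [c_-,c_+]$.
\end{remark}

\section{Discussion}

It is shown in \cite[Section 6]{JP} that the Lyapunov construction fails for the short-pulse equation, which is (\ref{mRO})
with the opposite sign of the nonlinearity. In our approach the difference is a single sign.
With $p = \gamma + \frac12 U^2$ and $D = p^2 + Y^2$, the computation leading to (\ref{mid-mod}) gives a difference of squares:
$$
B + \gamma A = \int \left[ pf^2 - \frac{W^2}{2p} \right] dz.
$$

Like the two theorems of \cite{JP}, Theorems \ref{thm-RO} and \ref{thm-mRO} concern the second variation.
For the passage from coercivity to orbital stability under the nonlinear flow, \cite{JP} refers to the argument of \cite{GalP},
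and we have not revisited that step. Stability under localized perturbations was recently obtained for
periodic waves of the Korteweg--de Vries equation \cite{BR}. It would be interesting to know whether the control of $f$ and $W$
in (\ref{mid}) and (\ref{mid-mod}), which is uniform in $N$, leads to such a result for (\ref{RO}) and (\ref{mRO}).

\end{document}
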